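\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Mn}{\mathcal{M}^{n}}
\newcommand{\heat}{\left(\frac{\partial}{\partial t}-\Delta\right)}

\begin{document}

\title[A short proof of the Hamilton--Kotschwar estimate]{A short proof of the Hamilton--Kotschwar gradient estimate for the heat kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of B. Kotschwar's gradient estimate for the heat kernel of a complete manifold with $Rc\geq 0$, and of his extension of R. Hamilton's estimate to complete manifolds with $Rc\geq -Kg$. The difference of the square roots of the two sides of Hamilton's inequality, multiplied by the solution, is a subsolution of the heat equation with a quadratic absorption term, and one explicit barrier shows that it is non-positive. The proof uses no preliminary gradient bound, integral maximum principle, volume comparison or Gaussian heat kernel bounds.
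\end{abstract}
\maketitle

\section{Introduction}

The following estimate was proved by Hamilton \cite{Ham} for closed manifolds and by Kotschwar \cite{Kot} in general.

\begin{theorem*}[Hamilton, Kotschwar]
Let $(\Mn,g)$ be complete with $Rc\geq -Kg$, $K\geq 0$. Every solution of the heat equation with $0<u\leq M$ satisfies
\begin{equation}\label{eq:ham}
 t|\nabla\log u|^2\leq (1+2Kt)\log(M/u).
\end{equation}
\end{theorem*}

From it Kotschwar deduced his main theorem: when $Rc\geq 0$ and $0<\delta<4$, the heat kernel $H$ satisfies
\[
 |\nabla\log H(x,y,t)|^2\leq \frac2t\left(C(n,\delta)+\frac{d(x,y)^2}{(4-\delta)t}\right).
\]
Here we give a simpler proof of both results. It yields the second with $\delta=0$ and an explicit constant, and hence for every $\delta\in(0,4)$.

\begin{theorem}\label{th:main}
Let $(\Mn,g)$ be complete with $Rc\geq 0$, and let $H$ be its heat kernel, that is, the minimal positive fundamental solution. For all $x,y\in\Mn$ and $t>0$,
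\begin{equation}\label{eq:main}
 |\nabla_x\log H(x,y,t)|^2\leq \frac2t\left(72n+\frac{d(x,y)^2}{4t}\right).
\end{equation}
\end{theorem}

Hamilton's argument shows that $\frac{t}{1+2Kt}\frac{|\nabla u|^2}{u}-u\log(M/u)$ is a subsolution of the heat equation. On a non-compact manifold one must then control this function at infinity. Kotschwar does so by proving a separate Bernstein-type estimate, which, with volume comparison, allows him to invoke the integral maximum principle of Karp and Li. There are also proofs by stochastic calculus \cite{AT,Li} and a deduction from the reverse logarithmic Sobolev inequality \cite{Li}. In these, non-compactness is dealt with in the martingale argument or in the quoted inequality. Closest to our approach are the local estimates of \cite{SZ,DD,CS}, especially that of Dung and Dung \cite{DD}, who apply a cut-off argument to $|\nabla\sqrt{\log(M/u)}|^2$. Their equation has a nonlinear drift term to be estimated, and all three papers state their results with unspecified dimensional constants.

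We work instead with
\[
 Z=|\nabla u|-u\sqrt{(2K+1/t)\log(M/u)}.
\]
Where it is positive, $Z$ satisfies $(\partial_t-\Delta)Z\leq -cZ^2$, with no drift term. Such an inequality requires no information at infinity, as the barriers of Keller \cite{Ke} and Osserman \cite{Os} show. The idea of comparing $|\nabla u|$ with a concave function $I(u)$ for which $II''$ is bounded above by a negative constant comes from the work of Bakry and Ledoux \cite{BL} on the Gaussian isoperimetric function.

To pass to the heat kernel, \cite{Kot} and \cite{Li} use two-sided Gaussian bounds of Li--Yau type. So does Xu \cite{Xu}, whose estimate is sharper than \eqref{eq:main} for large $d^2/t$; our aim is the simpler proof and not the constants. We use the known fact (cf.\ \cite{Zh}) that \eqref{eq:ham} is a Lipschitz bound for $\sqrt{\log(M/u)}$, so that $H$ need only be bounded below at a single point. The Harnack inequality of Li and Yau \cite{LY} then provides the upper bound $M$. Chabi and Souplet \cite{CS} combine similar steps with the Gaussian bounds to refine Kotschwar's estimate for large times.

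Section \ref{sec:oss} contains the computation for $Z$ and the barrier argument, and Section \ref{sec:main} the proofs of \eqref{eq:ham} and \eqref{eq:main}. Apart from the Bochner formula, Laplacian comparison and the basic properties of $H$, we quote only the Harnack inequality. Remark \ref{rm:ly} shows that it too follows from the barrier argument.

\section{An Osserman-Type Estimate}\label{sec:oss}

Throughout, $(\Mn,g)$ is connected and complete, $Rc\geq -Kg$ with $K\geq 0$, and $0<T<\infty$. Given $M>0$, set
\[
 I(u)=u\sqrt{\log(M/u)}\quad(0<u<M),\qquad a(t)=\sqrt{2K+1/t}\quad(t>0).
\]
Then $0<I\leq M$, and differentiation gives
\begin{equation}\label{eq:ode}
 II''=-\frac12-\frac1{4\log(M/u)}\leq-\frac12,
 \qquad
 a'=-\frac1{2at^2}\geq-\frac a{2t}=Ka-\frac{a^3}2 .
\end{equation}

\begin{lemma}\label{lm:Z}
Let $u$ solve the heat equation with $0<u<M$, and let $Z=|\nabla u|-aI(u)$. On the set where $Z>0$, the function $Z$ is smooth and
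\[
 \heat Z\leq-\frac{Z^2}{2M\sqrt t}.
\]
\end{lemma}

\begin{proof}
On this set $\nabla u\neq0$, so $Z$ is smooth. By the Bochner formula and the inequality $|\nabla|\nabla u||\leq|\nabla\nabla u|$,
\[
 \heat|\nabla u|
 =\frac{|\nabla|\nabla u||^2-|\nabla\nabla u|^2-Rc(\nabla u,\nabla u)}{|\nabla u|}
 \leq K|\nabla u|.
\]
By \eqref{eq:ode},
\[
 \heat(aI)=a'I-aI''|\nabla u|^2\geq KaI+\frac a{2I}\left(|\nabla u|^2-a^2I^2\right).
\]
Subtracting, and using $|\nabla u|^2-a^2I^2=Z^2+2aIZ$, we get
\[
 \heat Z\leq (K-a^2)Z-\frac a{2I}Z^2.
\]
The lemma follows since $a^2\geq K$, $a\geq 1/\sqrt t$ and $I\leq M$.
\end{proof}

Let $r=d(p,\cdot)$ for some $p\in\Mn$. Off the cut locus of $p$, the Laplacian comparison theorem gives
\begin{equation}\label{eq:lap}
 |\nabla r^2|^2=4r^2,\qquad \Delta r^2\leq 2n\bigl(1+r\sqrt K\bigr).
\end{equation}
We shall twice derive a contradiction from a strict inequality at a maximum point of an expression that is decreasing in $r$. Calabi's argument \cite{Cal} lets us use \eqref{eq:lap} even if this point $x_0$ lies in the cut locus. Indeed, let $\gamma$ be a unit-speed minimizing geodesic from $p$ to $x_0$, and replace $r$ by $\sigma+d(\gamma(\sigma),\cdot)$ for small $\sigma>0$. This function is smooth near $x_0$, is at least $r$, and equals $r$ at $x_0$, so the maximum persists. It satisfies \eqref{eq:lap} at $x_0$ up to an error that tends to zero with $\sigma$.

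The next lemma makes no assumption on growth at infinity.

\begin{lemma}\label{lm:mp}
Let $Z$ be continuous on $\Mn\times(0,T]$ and let $c>0$. Suppose that
\begin{enumerate}
\item[(i)] on each compact subset of $\Mn$, $Z\leq0$ for all sufficiently small $t$;
\item[(ii)] where $Z>0$, $Z$ is smooth and $\heat Z\leq-cZ^2$.
\end{enumerate}
Then $Z\leq0$ on $\Mn\times(0,T]$.
\end{lemma}

\begin{proof}
Fix $p\in\Mn$ and $\epsilon>0$. On $B_p(R)$ put $\rho=1-r^2/R^2\in(0,1]$ and $\beta=\epsilon\rho^{-2}$. By \eqref{eq:lap}, if $R$ is large enough,
\[
 \Delta\beta
 =\epsilon\left(\frac{24r^2}{R^4\rho^4}+\frac{2\Delta r^2}{R^2\rho^3}\right)
 \leq\frac{24+4n(1+R\sqrt K)}{R^2}\cdot\frac{\epsilon}{\rho^4}
 <c\beta^2 .
\]
The function $Z-\beta$ is negative on $B_p(R)$ for small $t$, by (i), and tends to $-\infty$ as $r\to R$. If it were positive somewhere in $B_p(R)\times(0,T]$, it would therefore attain a positive maximum. At that point $Z>\beta>0$, and
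\[
 0\leq\heat(Z-\beta)\leq -cZ^2+\Delta\beta<c(\beta^2-Z^2)<0,
\]
which is absurd. Hence $Z(p,t)\leq\beta(p)=\epsilon$, and $p$ and $\epsilon$ were arbitrary.
\end{proof}

\section{Proof of Main Theorem}\label{sec:main}

The two lemmas immediately give Hamilton's estimate on complete manifolds. Solutions defined for all $t>0$ are covered by letting $T$ vary.

\begin{theorem}\label{th:ham}
Let $(\Mn,g)$ be complete with $Rc\geq-Kg$, $K\geq0$. If $u$ solves the heat equation on $\Mn\times(0,T]$ and $0<u\leq M$, then \eqref{eq:ham} holds on $\Mn\times(0,T]$.
\end{theorem}

\begin{proof}
By considering $u(x,t+\epsilon)$ and $M+\epsilon$ and letting $\epsilon\to0$, we may assume that $u$ is smooth and $0<u<M$ on $\Mn\times[0,T]$. Since $a(t)\to\infty$ as $t\to0$, the function $Z=|\nabla u|-aI(u)$ satisfies condition (i) of Lemma \ref{lm:mp}. By Lemma \ref{lm:Z} it satisfies (ii) with $c=1/(2M\sqrt T)$. Thus $Z\leq0$, which is \eqref{eq:ham}.
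\end{proof}

From now on $K=0$. Recall (see \cite{Gr}) that $H$ is smooth, positive and symmetric, and that $\int H(x,\cdot,t)\,dV\leq1$. Moreover, if $\phi$ is continuous and compactly supported, then $\int H(x,\cdot,t)\phi\,dV$ solves the heat equation and is continuous up to $t=0$, with initial value $\phi$. We also need the following.

\begin{theorem*}[Li--Yau, {\cite[\S2]{LY}}]
If $(\Mn,g)$ is complete with $Rc\geq0$ and $u$ is a positive solution of the heat equation on $\Mn\times(0,\infty)$, then for all $x_1,x_2\in\Mn$ and $0<t_1<t_2$,
\begin{equation}\label{eq:harnack}
 u(x_1,t_1)\leq\left(\frac{t_2}{t_1}\right)^{n/2}
 \exp\left(\frac{d(x_1,x_2)^2}{4(t_2-t_1)}\right)u(x_2,t_2).
\end{equation}
\end{theorem*}

The first two steps of the next proof are standard arguments for on-diagonal bounds (cf.\ \cite{LY}). We carry them out on the same ball, so that its volume cancels.

\begin{proof}[Proof of Theorem \ref{th:main}]
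Fix $y\in\Mn$ and $t>0$. Let $R=2\sqrt{nt}$, $B=B_y(R)$ and $M=e^{4n}/(4\operatorname{Vol}B)$.

First we bound $H$ from above. For $z\in\Mn$, $w\in B$ and $t/4\leq s\leq t$, inequality \eqref{eq:harnack} applied to $H(z,\cdot,\cdot)$ gives $H(z,y,s)\leq8^{n/2}e^nH(z,w,2t)$. Averaging over $w\in B$, and noting that $4\cdot8^{n/2}<e^{3n}$, we obtain
\begin{equation}\label{eq:upper}
 H(z,y,s)\leq\frac{8^{n/2}e^n}{\operatorname{Vol}B}<M
 \qquad(z\in\Mn,\ t/4\leq s\leq t).
\end{equation}

Next we bound $H$ from below at one point. Let $r=d(y,\cdot)$, $\phi=\max\{1-r^2/R^2,0\}$, and
\[
 v(z,s)=\int H(z,\cdot,s)\phi\,dV,\qquad \psi(z,s)=1-\frac{r(z)^2+3ns}{R^2}.
\]
Then $\psi\leq v$ on the parabolic boundary of $B\times[0,t]$, and $(\partial_s-\Delta)(\psi-v)\leq-n/R^2<0$ by \eqref{eq:lap}. So $\psi-v$ has no positive maximum on $\overline B\times[0,t]$, and $v(y,t)\geq\psi(y,t)=1/4$. Since $\phi\leq1$ and $\phi$ vanishes off $B$, there is a point $w\in\overline B$ with
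\begin{equation}\label{eq:lower}
 H(w,y,t)=H(y,w,t)\geq\frac1{4\operatorname{Vol}B}=e^{-4n}M.
\end{equation}

Now let $f=\sqrt{\log(M/H(\cdot,y,t))}$, which is smooth and positive by \eqref{eq:upper}. Theorem \ref{th:ham}, applied to $u(z,s)=H(z,y,s+t/4)$ at $s=3t/4$, gives
\[
 2f|\nabla f|=|\nabla\log H(\cdot,y,t)|\leq\frac{2f}{\sqrt{3t}}.
\]
Thus $|\nabla f|\leq1/\sqrt{3t}$, while $f(w)\leq2\sqrt n$ by \eqref{eq:lower}. Writing $d=d(x,y)$, so that $d(x,w)\leq d+2\sqrt{nt}$, we conclude that
\[
 |\nabla_x\log H(x,y,t)|
 \leq\frac2{\sqrt{3t}}\left(2\sqrt n+\frac{d+2\sqrt{nt}}{\sqrt{3t}}\right)
 \leq\frac{2d}{3t}+4\sqrt{\frac nt}.
\]
Squaring and using $(\xi+\eta)^2\leq\frac98\xi^2+9\eta^2$ gives \eqref{eq:main}.
\end{proof}

\begin{remark}\label{rm:ly}
The case of \eqref{eq:harnack} used above also follows from Lemma \ref{lm:mp} and the computation of Li and Yau. Let $0<u\leq M$ be a solution on $\Mn\times[0,T]$, and put $F=-u\Delta\log u=|\nabla u|^2/u-\Delta u$. The Bochner formula gives
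\[
 \heat F\leq-2u|\nabla\nabla\log u|^2\leq-\frac{2F^2}{nu}.
\]
Hence, wherever $Z=F-nu/(2t)$ is positive,
\[
 \heat Z\leq-\frac2{nu}\left(F^2-\frac{n^2u^2}{4t^2}\right)\leq-\frac2{nM}Z^2.
\]
Lemma \ref{lm:mp} yields $Z\leq0$, that is, $\partial_t\log u\geq|\nabla\log u|^2-n/(2t)$. Integrating along a constant-speed minimizing geodesic from $(x_1,t_1)$ to $(x_2,t_2)$ gives \eqref{eq:harnack} for $u$, and a shift in time extends it to all bounded positive solutions on $\Mn\times(0,\infty)$. Finally, $H(z,\cdot,\cdot)$ is a pointwise limit of such solutions, namely those with non-negative, continuous, compactly supported initial data tending to the Dirac mass at $z$.
\end{remark}

\end{document}
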